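\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\st}[1]{\par\medskip\noindent\textsc{#1}\ }
\newcommand{\pf}{\par\medskip\noindent\textit{Proof.}\ }
\begin{document}
\title{Only finitely many equations $f^{(k)}=f^{(j_1)}\cdots f^{(j_d)}$ have transcendental solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract} If $k\ge 1000$, $d>1$ and all $j_i<k$, then every meromorphic solution of $f^{(k)}=f^{(j_1)}\cdots f^{(j_d)}$ is rational. So only finitely many equations of this form have a transcendental meromorphic solution. For $d=2$ there are exactly twenty, the largest order being $12$, and we find all their transcendental solutions.

\section{Introduction}

Let $W$ be the class made up of the rational functions of $z$, the rational functions of an exponential $e^{cz}$, and the elliptic functions. Eremenko, Liao and Ng [2] proved that a function meromorphic in $\mathbb C$ which has a pole and is algebraically dependent on one of its derivatives belongs to $W$. The entire case was settled recently in [3] and [6]. Gallagher [4] studied the equations
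\begin{equation}
f^{(k)}=f^{(j_1)}\cdots f^{(j_d)},\qquad d>1,\quad 0\le j_i<k,
\end{equation}
in which any number of derivatives may occur. He showed that a transcendental meromorphic solution has infinitely many poles [4, Theorem A]. Their common multiplicity $m$ is fixed by
\begin{equation}
k+m=(j_1+m)+\cdots+(j_d+m).
\end{equation}

His main result [4, Theorem F] is a density statement. Fix $l$ and $m$ and let $k\to\infty$. The number of equations (1) satisfying (2) with all $j_i\le l$ has order $k^l$. Of these, $O(k^{l-1})$ have a transcendental meromorphic solution, and for $l\ge2$ only $O(k^{l-2+\varepsilon})$ have one outside $W$. We know of no later improvement. We show first that both exceptional sets are eventually empty.

\st{Theorem A} \textit{Let $J$ be the set of distinct values among the $j_i$. If (1) has a transcendental meromorphic solution, then
$$k+m\le 2+2\sum_{j\in J}(j+m).$$
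In particular, $k\le (l+1)(l+2m)-m+2$ if all $j_i\le l$.}
\medskip

The proof applies a Liouville theorem to a polynomial in $f$ and its derivatives that vanishes at every pole. The same method, with a result of [4] on symmetric solutions, settles the case of two factors.

\st{Theorem B} \textit{For $d=2$, the equations (1) having a transcendental meromorphic solution are the following twenty:
$$f^{(j+2)}=(f^{(j)})^2\quad\text{and}\quad f^{(j+5)}=f^{(j)}f^{(j+3)},\qquad j=0,1,$$
$$f^{(j+n+1)}=f^{(j)}f^{(j+1)},\qquad n=1,2,3,4,6,\quad 0\le j<n.$$
For each such solution, $f^{(j)}$ is in $W$.}
\medskip

The solutions are listed in Section 4. We treat there also an equation with three factors which the criteria of [4] leave undecided.

\st{Theorem C} \textit{The meromorphic solutions of $f^{(5)}=ff'f''$ having a pole are the functions $\sqrt{60}\,y$, where $y$ is nonconstant and $y'^2=y^4+2by^2+4cy-b^2/3$ for some constants $b,c$. In particular they are in $W$.}
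\medskip

Our main result removes the dependence on $l$ and $m$ from Theorem A.

\st{Theorem D} \textit{If (1) has a transcendental meromorphic solution, then
$$k+m\le 1000\quad\text{and}\quad m+\min_i j_i\le 17.$$
Thus only finitely many equations (1) have such a solution.}
\medskip

For the proof we pass to a limit solution with a closest pair of poles. Between these poles the high derivatives are close to sine functions, and (1) imposes divisibility conditions on the numbers $j_i+m$ which conflict with Theorem A. The approximation is a quantitative form of the one behind P\'olya's theorem on the zeros of successive derivatives [7]. The rescaling arguments are of the kind introduced by Zalcman [8] and applied to differential equations by Bergweiler [1].

We do not obtain the complete list of equations. By Theorem B the largest possible $k$ is at least $12$, and we expect that it is $12$. For $d\ge3$ we know only five equations with transcendental meromorphic solutions:
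$$f''=f^3,\quad f'''=f^2f',\quad f^{(5)}=f^2f',\quad f^{(6)}=f'^2f'',\quad f^{(5)}=ff'f''.$$
Finitely many equations with $d\ge3$ remain undecided, and for these we have not proved that every meromorphic solution has a derivative in $W$.

\section{Laurent series and bounds near a pole}

\noindent\textsc{Notation} Assume that (2) holds with $m$ a positive integer. Put $s=k+m$ and $s_i=j_i+m$, so that $s=s_1+\cdots+s_d$. We call the $s_i$ the \textit{parts}. Replacing $f$ by $f^{(j)}$, where $j=\min j_i$, raises $m$ by $j$ and changes neither $s$ nor the parts. So we assume from now on that \textit{$m$ is the least part}. For $t\ge m$ put
$$F_t=\frac{(-1)^{t-m}\,\alpha}{m(m+1)\cdots(t-1)}\,f^{(t-m)}.$$
Since $d>1$, the constant $\alpha\ne0$ can be chosen so that (1) becomes
\begin{equation}
F_t'=-tF_{t+1}\quad(t\ge m),\qquad F_s=F_{s_1}\cdots F_{s_d}.
\end{equation}
A \textit{solution} is a sequence $(F_t)$ of meromorphic functions satisfying (3), in $\mathbb C$ unless another domain is named. The \textit{rescaling} $F_t(z)\mapsto\lambda^tF_t(b+\lambda z)$ takes solutions to solutions. Put
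$$P_t(x)=\prod_{i=m}^{t-1}\Big(1-\frac xi\Big),\qquad p(x)=P_s(x)-\sum_{i=1}^dP_{s_i}(x).$$
Apart from a constant factor, $p$ is the associated polynomial of [4]. By a \textit{root} we mean a positive integer root of $p$. The first lemma restates parts of [4, Lemmas 1--3].

\st{Lemma 1} \textit{At a pole $a$ of a solution,
\begin{equation}
F_t(z)=\epsilon_a(z-a)^{-t}\Big(1+\sum_{n\ge1}c_nP_t(n)(z-a)^n\Big),\qquad \epsilon_a^{d-1}=1.
\end{equation}
The coefficients $c_n$ are determined by those for which $n$ is a root, and $c_n=0$ unless $n$ is a sum of roots. Every root exceeds $m$. The function $F_t-\epsilon_a(z-a)^{-t}$ is holomorphic at $a$, and for $t=m$ it vanishes there.}

\pf By (2) the pole of $F_m$ has multiplicity $m$. Differentiating its Laurent series gives (4), and the leading terms in (3) give $\epsilon_a=\epsilon_a^d$. The later terms express $p(n)c_n$ as a combination of products of earlier coefficients whose indices add up to $n$. The second assertion follows by induction. If $1\le n\le m$, then all $P_t(n)\ge0$ and $P_s(n)<1=P_m(n)$, so $p(n)<0$. Hence $c_1=\cdots=c_m=0$. Finally, $P_t(n)=0$ for $m\le n<t$.

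\medskip
In the next two lemmas $C$ depends only on the parts.

\st{Lemma 2} \textit{A solution holomorphic in $|z-b|<R$ satisfies $|F_s(b)|\le CR^{-s}$.}

\pf Suppose that $R^s|F_s(b)|\to\infty$ along a sequence of solutions, which we may take holomorphic in the closed discs. Rescale each about a point where $(R-|z-b|)^s|F_s(z)|$ is largest. This gives solutions holomorphic in discs about $0$ with radii tending to $\infty$, satisfying $|F_s(0)|=1$ and $|F_s|\le2^s$. By the theorems of Montel and Liouville, along a subsequence $F_s$ tends to a constant of modulus $1$.

Let $N_i$ be the maximum of $|F_{s_i}|$ on $|z|\le 1$. A derivative of $F_{s_i}$ is a fixed nonzero multiple of $F_s$. Hence $N_i$ is bounded away from $0$, and along a further subsequence $F_{s_i}/N_i$ tends locally uniformly to a polynomial $g_i\ne0$. By (3), $\prod g_i=\lim F_s/\prod N_i$. So each $g_i$ is constant and $\prod N_i$ is bounded. But then each $N_i$ is bounded, so that $g_i$ has degree $s-s_i>0$, a contradiction.

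\st{Lemma 3} \textit{If $a$ is the only pole of a solution in $|z-a|<R$, then
$$|F_t(z)-\epsilon_a(z-a)^{-t}|\le CR^{-t}\qquad\text{for } |z-a|\le R/2,\ m\le t\le s.$$}

\pf Take $a=0$ and $R=1$, and put $h=F_m-\epsilon_0z^{-m}$. By Lemma 2 and the maximum principle, $F_s-\epsilon_0z^{-s}$ is uniformly bounded on $|z|\le3/4$, and hence so is $h^{(s-m)}$. In particular there is a fixed disc about $0$ in which $z^sF_s$ has no zero. By (3), $z^mF_m=\epsilon_0+z^mh$ has none there either.

Suppose that $N=\max_{|z|\le3/4}|h|$ tends to $\infty$ along a sequence of solutions. Along a subsequence $h/N$ tends to a polynomial $g\ne0$, and $z^mF_m/N\to z^mg$. This limit vanishes at $0$, contrary to Hurwitz's theorem. So $N$ is bounded, and Cauchy's estimates give the lemma.

\section{Repeated factors}

\st{Lemma 4} \textit{Consider a solution with infinitely many poles. If a polynomial $Q$ in the $F_t$ is holomorphic and zero at each of these poles, then $Q$ vanishes identically.}

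\pf We may suppose that $0$ is not a pole. Let $n(r)$ be the number of distinct poles in $|z|\le r$, and put $N(r)=\int_0^rn(x)\,dx/x$. Then $N(r)/\log r\to\infty$. By Borel's growth lemma [5, Lemma 2.4], there are arbitrarily large $r$ such that $N(r+2\Delta)\le2N(r)$, where $\Delta=1/(2N(r))$. For these $r$, the number $n=n(r+\Delta)$ is $O(rN(r)^2)$.

Choose a circle $|z|=\rho$ with $r\le\rho\le r+\Delta/2$, and a segment joining it to $0$, both at distance at least $c\Delta/n$ from all poles. The pigeonhole principle allows this with $c>0$ independent of $r$. On the circle and the segment, each $F_t$ is bounded by a fixed power of $rN(r)$. For $t\ge s$ this follows from Lemma 2 and Cauchy's estimates, and for $t<s$ by integration from $0$. If the entire function $Q$ were not zero, Jensen's formula would give $N(r)=O(\log r+\log N(r))$, which is impossible.

\st{Lemma 5} \textit{Consider a solution with infinitely many poles. Let $R$ be a nonempty product of some of the $F_{s_i}$. Let $\sigma$ be the sum of the parts used and $\bar\sigma$ the sum of their distinct values. If at every pole $a$ the function $(z-a)^\sigma R$ is a constant plus $O((z-a)^T)$, then $T\le2\bar\sigma+2$.}

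\pf Put $\psi=-R'/(\sigma R)$. At each pole, $\psi=(z-a)^{-1}+O((z-a)^{T-1})$, so $\psi'+\psi^2=O((z-a)^{T-2})$. Let $D$ be the product of the distinct $F_t$ occurring in $R$. Since $\psi$ is a linear combination of the corresponding quotients $F_{t+1}/F_t$, the function $Q=D^2(\psi'+\psi^2)$ is a polynomial in the $F_t$. It is $O((z-a)^{T-2-2\bar\sigma})$ at each pole. If $T>2\bar\sigma+2$, Lemma 4 gives $\psi'=-\psi^2$. Then $\psi$ has only one pole, a contradiction.

\medskip
We prove Theorem A in a fuller form. Its statement in the introduction is part (i).

\st{Theorem A} \textit{Suppose that (3) has a solution with infinitely many poles. Let $\Sigma(T)$ be the sum of the distinct parts less than $T$. Then}

(i) \textit{$s\le2\Sigma(s)+2$;}

(ii) \textit{$t\le2\Sigma(t)+2$ for each part $t>m$;}

(iii) \textit{there is a root $r\le2m+2$.}

\pf By Lemma 1, $(z-a)^tF_t=\epsilon_a+O((z-a)^t)$. For (i), apply Lemma 5 to $R=F_s$ with $T=s$. For (ii), apply it with $T=t$ to
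$$R=\prod_{s_i<t}F_{s_i}=F_s\Big/\prod_{s_i\ge t}F_{s_i}.$$
If (iii) failed, Lemma 1 would allow $R=F_m$ and $T=2m+3$ in Lemma 5.

\section{The cases with two factors; an equation with three}

We use the following part of [4, Theorem C]. \textit{If a solution is transcendental, then the greatest common divisor $q$ of the roots is $1,2,3,4$ or $6$, and for $q\ge3$ the solution is elliptic.} We write $\wp$ for the Weierstrass function with invariants $(g_2,g_3)\ne(0,0)$, allowing its trigonometric degeneration.

\st{Theorem B} \textit{Let $d=2$. Up to translation, the transcendental solutions of (3) are exactly the following.}
\begin{center}
\begin{tabular}{ll}
parts & solutions\\ \hline
$(1,2)$ & $F_1=c\cot cz$, $c\neq0$\\
$(2,3)$ & $F_2=\wp$\\
$(2,2)$, $(2,5)$ & $F_2=\wp$, $g_2=0$\\
$(3,4)$ & $F_3=-\wp'/2$, $g_2=0$\\
$(4,5)$, $(6,7)$ & $F_m=\sum_{a\in\Lambda}(z-a)^{-m}-\sum_{a\in\Lambda\setminus\{0\}}a^{-m}$
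\end{tabular}
\end{center}
\textit{Here $\Lambda$ is a square lattice if $m=4$ and an equilateral triangular lattice if $m=6$.}
\medskip

Each pair of parts comes from $m$ equations (1), one for each value $0,\dots,m-1$ of $\min j_i$. By Lemma 1 the required primitives of $F_m$ are meromorphic. This gives the twenty equations of the introduction.

\pf We check first that these are solutions. For the pairs $(m,m+1)$, the listed function is $z^{-m}+O(z^m)$ at $0$. In the elliptic cases $F_m^2-F_{2m}$ therefore has no poles and is constant, and in the trigonometric cases this is a direct calculation. Differentiation gives $F_{2m+1}=F_mF_{m+1}$. For $F_2=\wp$ with $g_2=0$ we have $F_4=F_2^2$, and so
\begin{equation}
F_7=F_3F_4=F_2^2F_3=F_2F_5.
\end{equation}

Conversely, take a transcendental solution with parts $m\le b$. All $\epsilon_a$ equal $1$, and by Theorem A(iii) there is a root $r$ with $m<r\le2m+2$. For integers $n\ge m$,
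$$P_t(n)=(-1)^{t-m}\binom{n-1}{t-1}\Big/\binom{n-1}{m-1}.$$
In particular $P_{2m}(3m)=2(-1)^m$. Since $|P_{2m}(n)|$ is zero for $m\le n<2m$ and increases strictly afterwards, it equals $2$ for no other integer $n\ge m$.

Suppose that $b-m$ is even. Then $P_s(r)=1+P_b(r)\ge1$, so $r\ge s$ and $b\le m+2$. If $b=m+2$, then $r=s$, whereas $|P_s(s)|\le1<1+P_b(s)$. So $b=m$ and $P_{2m}(r)=2$. Hence $m$ is even and $r=3m\le2m+2$. The parts are $(2,2)$, and $6$ is the only root. The listed family takes every nonzero value of $c_6$, so by Lemma 1 it contains the solution.

Suppose that $b-m$ is odd. A root $n<s$ satisfies $\binom{n-1}{m-1}=\binom{n-1}{b-1}$, which means that $n=s-1$. So every root is at least $s-1$, and $b$ is $m+1$ or $m+3$.

Let $b=m+1$. Then $p(x)=(1-x/(2m))(P_{2m}(x)-2)$. The roots are $2m$ and, for even $m$, also $3m$ (compare [4, Lemma 7]). Thus $q=2m$ for odd $m$ and $q=m$ for even $m$, which leaves $m=1,2,3,4,6$. For $m\le3$ the free coefficients are, respectively, $c_2$; $c_4$ and $c_6$; and $c_6$. The listed families take all their values except the zero value, which belongs to $z^{-m}$.

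For $m=4$ or $6$ the solution is elliptic. By Lemma 1 its set of poles is invariant under rotation through $2\pi/m$ about each pole. Rescale so that $0,1$ is a closest pair of poles. Repeated rotations show that every point of $\Lambda=\mathbb Z[e^{2\pi i/m}]$ is a pole. There are no other poles, since every point of $\mathbb C$ is at distance less than $1$ from $\Lambda$. So $F_m-\sum_{a\in\Lambda}(z-a)^{-m}$ is constant, and Lemma 1 identifies the constant.

Finally let $b=m+3$. Then $s=2m+3$ is not a root, because $1+P_b(s)=-3/m$ and $|P_s(s)|\le1/m$. So at each pole $c_n=0$ for $1\le n\le s$, except perhaps for $n=s-1$. At $n=s-1$ both $P_m+P_{m+3}$ and $P_{m+1}+P_{m+2}$ vanish. By (4), $F_mF_{m+3}-F_{m+1}F_{m+2}$ is therefore zero at each pole, and by Lemma 4 it is identically zero. Thus $(F_t)_{t\ge m+1}$ is a solution for the parts $(m+1,m+2)$, and $m+1$ is $2,3,4$ or $6$.

Moreover, $F_m=F_s/F_{m+3}$ is a primitive of $-mF_{m+1}$ with all the periods of $F_{m+1}$. The function $\wp$ has no such primitive, even when it degenerates to $c^2/\sin^2cz-c^2/3$. Nor do the functions in the last line of the table, each of which is the derivative of an elliptic function plus a nonzero constant. So $m=2$ and $F_3=-\wp'/2$ with $g_2=0$. Lemma 1 gives $F_2=\wp$.

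\st{Theorem C} \textit{For the parts $(1,2,3)$, the solutions of (3) having a pole are given by $F_1=y$, where $y$ is nonconstant and
\begin{equation}
y'^2=y^4+2by^2+4cy-b^2/3
\end{equation}
for some constants $b,c$. Here $f=\sqrt{60}\,F_1$.}

\pf A nonconstant solution $y$ of (6) is in $W$ and has a pole. With $F_1=y$, successive differentiation gives
$$F_3=y^3+by+c,\qquad F_4=F_2(y^2+\tfrac13b),\qquad F_5=y^5+\tfrac53by^3+\tfrac52cy^2+\tfrac16bc,$$
and then $F_6=F_2(y^4+by^2+cy)=F_1F_2F_3$.

Conversely, $p(n)=-\binom{n-1}5-\frac12(n-2)(n-3)$ for integers $n\ge1$, so the roots are $2$ and $3$. Changing the sign of $F_1$ and of $c$ if necessary, we may assume that there is a pole with $\epsilon_a=1$. At such a pole, the solution of (6) has $c_2=-b/3$ and $c_3=-c/2$. These are arbitrary, so Lemma 1 shows that there are no other solutions.

\medskip
Of the other four equations with $d=3$ in the introduction, two are solved by (5). The remaining two are solved by constant multiples of a nonconstant solution of $y'^2=y^4-1$.

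\section{A closest pair of poles}

In this section $s\ge4$, and we fix a solution with infinitely many poles. Put $\mu=\max(m,3)$, so that $\mu<s$. If the points $a$ of a set are mutually at least $\delta$ apart, comparison of areas gives
\begin{equation}
\sum_{|z-a|\ge\delta/2}|z-a|^{-\mu}=O(\delta^{-\mu}).
\end{equation}
Let $d_1(z)\le d_2(z)$ be the distances from $z$ to the nearest and second nearest poles, and put
$$V(z)=d_2(z)^{-\mu}+\max\big(0,\ |F_\mu(z)|-2d_1(z)^{-\mu}\big).$$
The function $V$ is positive and continuous, and it transforms like $|F_\mu|$ under rescaling. At a pole, $V(a)=d_2(a)^{-\mu}$.

Call a sequence of poles $a_n$, not necessarily distinct, \textit{good} if there are a constant $C$ and numbers $L_n\to\infty$ with
$$V(z)\le CV(a_n)\qquad\text{for }|z-a_n|\le L_nd_2(a_n).$$

\st{Lemma 6} \textit{Suppose that there is no good sequence. Let $\phi_n(\zeta)=b_n+\lambda_n\zeta$, and let $V_n>0$ satisfy $|\lambda_n|^\mu V_n\to\infty$. Suppose that the functions $(V\circ\phi_n)/V_n$ are locally uniformly bounded on $U$, which is a disc, a half-plane or $\mathbb C$. Then a subsequence converges locally uniformly in $U$ to $|g|$, where $g$ is a polynomial. Along this subsequence, $g$ vanishes at every limit in $U$ of points $\zeta_n$ for which $\phi_n(\zeta_n)$ is a pole.}

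\pf Rescale the solution, for each $n$, so that $\phi_n$ becomes the identity and $V_n\to\infty$. By a diagonal argument it is enough to work in the interior of a closed disc $K\subset U$. Let $\delta_n$ be the least of $1$ and the numbers $d_2(a)$ for poles $a\in K$. Then $\delta_n^{-\mu}=o(V_n)$. Otherwise $\delta_n\to0$ along a subsequence, and the poles at which it is attained would form a good sequence, since $V=O(V_n)$ in a fixed neighbourhood of $K$.

By Lemma 1 the function
$$h_n=V_n^{-1}\Big(F_\mu-\sum_{a\in K}\epsilon_a(z-a)^{-\mu}\Big)$$
is holomorphic inside $K$. We claim that $|h_n|-V/V_n\to0$ locally uniformly there. Within $\delta_n/2$ of a pole in $K$, both $V_n|h_n|$ and $V$ are $O(\delta_n^{-\mu})$, by Lemma 3 and (7). At the other points of a compact subset of the interior, $1/d_1=O(1/\delta_n)$, so both differ from $|F_\mu|$ by $O(\delta_n^{-\mu})$. This proves the claim.

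Hence a subsequence of $h_n$ converges to a holomorphic function $g$, which vanishes at all limits of poles. If $g\ne0$, some fixed disc contains no poles for large $n$. In a smaller disc $F_\mu/V_n\to g$, while $F_s=O(1)$ by Lemma 2. Therefore $g^{(s-\mu)}=0$.

\st{Lemma 7} \textit{There is a good sequence.}

\pf Suppose not. Put $M(r)=\max_{|z|\le r}V(z)$ and $q_i=M(2^{i+1})/M(2^i)$. For a polynomial $g$ given by Lemma 6, put $B(x)=\max_{|\zeta|=x}|g(\zeta)|$. By Hadamard's three circles theorem, $B(2)^2\le B(1)B(4)$, with equality only if $g$ is a monomial.

We show that $q_i$ has a limit in $[1,\infty]$. If it does not, there is a $\theta>1$, not a power of $2$, such that $q_{i+1}\le\theta<q_i$ for infinitely many $i$. Apply Lemma 6 on $|\zeta|<4$ to the maps $2^i\zeta$ and the numbers $M(2^{i+1})$. We get $B(1)\le1/\theta$, $B(2)=1$ and $B(4)\le\theta$. So $g$ is a monomial and $B(4)=\theta$, contrary to the choice of $\theta$.

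Suppose that the limit $q_\infty$ is finite. Take poles $a_n\to\infty$, with $2^{i_n}\le|a_n|<2^{i_n+1}$. Apply Lemma 6 on $\mathbb C$ to the maps $2^{i_n}\zeta$ and the numbers $M(2^{i_n})$. Then $B(2^j)=q_\infty^j$ for all $j$, so $g$ is a nonzero monomial. But $g$ has a zero in $1\le|\zeta|\le2$, a contradiction.

So $q_i\to\infty$. It follows that $M(\lambda r)/M(r)\to\infty$ for every $\lambda>1$. Indeed, if this ratio were bounded along a sequence of $r$, Lemma 6 on $|\zeta|<\lambda$ would make $M(r)/M(r/4)$ bounded along a subsequence.

For large $n$ let $r_n$ be the least radius with $M(r_n)=2^n$, and put $\ell_n=r_{n+1}-r_n$. We have just shown that $\ell_n=o(r_n)$. Since $\sum\ell_n=\infty$, the sequence $n^2\ell_n$ is unbounded. Restrict $n$ to large values at which it exceeds all its earlier terms. Then $\ell_n\ge n^{-2}$ and $\ell_{n-1}\le2\ell_n$. Choose $b_n$ with $|b_n|=r_n$ and $V(b_n)=2^n$, and put
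$$\phi_n(\zeta)=b_n+\ell_n\zeta b_n/r_n,\qquad V_n=2^n.$$
Locally uniformly, $|\phi_n(\zeta)|=r_n+\ell_n(\operatorname{Re}\zeta+o(1))$. So Lemma 6 applies on $\operatorname{Re}\zeta<1$. It gives a polynomial with $|g(0)|=1$ and with $|g|\le1/2$ on $\operatorname{Re}\zeta<-2$. This is impossible, since a polynomial bounded on a half-plane is constant.

\st{Lemma 8} \textit{There is a solution of (3) with poles at $1$ and $-1$, whose poles are mutually at least $2$ apart, and for which
$$F_\mu(z)-\sum_a\epsilon_a(z-a)^{-\mu}$$
is constant, the sum being over all its poles.}

\pf Rescale about the members of a good sequence so that $a_n=0$ and $d_2(0)=1$. On discs with radii tending to $\infty$, the poles are then uniformly separated and $|F_\mu|\le2d_1^{-\mu}+C$. Pass to a subsequence along which the poles and their coefficients $\epsilon_a$ converge. Away from the limiting poles, $F_s$ is locally bounded by Lemma 2. The same then holds for each $F_t$ with $t<s$, by integration from a point near $0$, where Lemma 3 applies.

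A further subsequence converges to a solution with at least two poles, having the same separation and the same bound in all of $\mathbb C$. If the infimum of the distances between its poles is not attained, apply the same compactness argument to its translates by poles from a minimizing sequence of pairs. After a last rescaling, $1,-1$ is a closest pair. The displayed function is entire, and it is bounded by (7) and the maximum principle. So it is constant.

\section{Large parts; Proof of Theorem D}

Assume that (3) has a transcendental solution and that $s\ge36$. From now on $F_t$ denotes the solution of Lemma 8. Choose a real $\beta$ with $\epsilon_{-1}=-\epsilon_1e^{2i\beta}$, and put $z=-i\cot v$. Then $(z\mp1)^{-1}=ie^{\pm iv}\sin v$, so the poles at $\pm1$ contribute $2\omega_t\sin^tv\,\sin(tv-\beta)$ to $F_t$, where $|\omega_t|=1$. Define $E_t$ by
$$F_t=2\omega_t\sin^tv\,\big(\sin(tv-\beta)+E_t(v)\big).$$

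\st{Lemma 9} \textit{Let $t\ge\max(m,18)$ and $0.09\le u\le0.32$. In the disc $|v-\pi/2|\le u$,
$$|E_t(v)|\le3.1\,(\sqrt3\cos u-\sin u)^{-t}.$$}

\pf In this disc $|z|\le\tan u$ and $|\sin v|^{-2}=|1-z^2|\le\cos^{-2}u$. A pole $a\ne\pm1$ satisfies $2|a|^2+2=|a-1|^2+|a+1|^2\ge8$. Its distance from $z$ is therefore at least $\rho=\sqrt3-\tan u$, and $1.4<\rho<1.642$.

The unit discs about the poles are disjoint, so at most $(x+1)^2$ poles lie within distance $x$ of any point. Since $|z\pm1|<\rho$,
$$\sum_{a\ne\pm1}|z-a|^{-t}\le\int_\rho^\infty\frac{t((x+1)^2-2)}{x^{t+1}}\,dx\le\Big(\frac t{t-2}(\rho+1)^2-2\Big)\rho^{-t}\le5.86\,\rho^{-t}.$$
By Lemma 8, $F_t$ is the sum of its principal parts, plus a constant if $t=m$. By Lemma 1 that constant is $-\sum_{a\ne1}\epsilon_a(1-a)^{-t}$. The same count bounds its modulus by $\frac98\cdot9\cdot2^{-t}\le0.3\,\rho^{-t}$. Add the two bounds and divide by $2\cos^tu$.

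\st{Lemma 10} \textit{Let $\tau\ge18$ be an integer, put $S=3\tau(\tau+1)+6$, and suppose that $s\le S$. Then every part $s_i\ge\tau$ divides $s$. If $s_i,s_{i'}\ge\tau$ and $i\ne i'$, then $\gcd(s_i,s_{i'})\le4$.}

\pf For $u=0.09,\ 0.18,\ 0.32$, the number $\sqrt3\cos u-\sin u$ exceeds $1.635$, $1.525$, $1.329$ respectively. The $18$th powers of these exceed $6970$, $1990$, $167$. So for a part $t\ge\tau$, Lemma 9 gives in the three discs
\begin{equation}
|E_t|\le0.46/S,\qquad |E_t|\le1.61/S,\qquad |E_t|\le19.2/S.
\end{equation}
It suffices to check this for $\tau=18$, $S=1032$, since $S$ grows by a factor less than $1.12$ when $\tau$ increases by $1$. In the same way $|E_s|\le0.004/s$ in the largest disc, because $s\ge36$.

We use the inequalities $|\sin w|\ge\frac2\pi\operatorname{dist}(w,\pi\mathbb Z)$ and, for $|w|\le1$, $|\sin w|\ge\sin|w|$. By the first, each zero $v$ of $F_s$ with $|v-\pi/2|\le0.318$ satisfies
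$$|sv-\beta-\pi j|<0.01/s$$
for an integer $j$, which we call its \textit{index}. By Rouch\'e's theorem on the circle $|sv-\beta-\pi j|=0.01$, this zero is simple and no other zero has the same index.

Let $t\ge\tau$ be a part, and let $x$ be real with $tx\equiv\beta\pmod\pi$. By (8) and Rouch\'e's theorem, $F_t$ has a zero $v$ with $|v-x|<\varepsilon/(tS)$, where
$$\varepsilon=0.47,\ 1.7,\ 20\qquad\text{if}\qquad |x-\pi/2|\le\pi/36,\ \pi/18,\ 0.315,$$
respectively. The radius $\varepsilon/(tS)$ is less than $0.0011$, so the circles used lie in the three discs. No factor in (3) has a pole here, so $v$ is a zero of $F_s$. If $j$ is its index, then
\begin{equation}
|sx-\beta-\pi j|<(\varepsilon+0.01)/t.
\end{equation}

There are two such points $x$, at distance $\pi/t$ from each other, one within $\pi/36$ and the other within $\pi/18$ of $\pi/2$. Subtracting the two cases of (9) shows that $\pi s/t$ is within $2.19/t<\pi/t$ of $\pi\mathbb Z$. Hence $n=s/t$ is an integer.

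If $tx=\beta+\pi h$ with $h\in\mathbb Z$, then $sx-\beta=(n-1)\beta+\pi nh$. So the first case of (9) gives
\begin{equation}
(n-1)\beta=\pi c+\gamma,\qquad c\in\mathbb Z,\quad|\gamma|<0.48/t.
\end{equation}
Put $x_j=(\beta+\pi j)/s$. Suppose that $j=c+nh$ and $|x_j-\pi/2|\le\pi/10$. Then $x=(\beta+\pi h)/t=x_j+\gamma/s$ lies within $0.315$ of $\pi/2$. The corresponding zero of $F_t$ satisfies $|sv-\beta-\pi j|<20.48/t<1.2$, so its index is $j$. We have shown:
\begin{center}
\textit{if $j\equiv c\pmod n$ and $|x_j-\pi/2|\le\pi/10$, then $F_t$ has a zero of index $j$.}
\end{center}

Now let $t=s_i$ and $t'=s_{i'}$, and define $n',c'$ from $t'$ in the same way. If $t=t'$, then $c=c'$. Otherwise, eliminating $\beta$ from the two cases of (10) gives
$$\pi\,|(n'-1)c-(n-1)c'|\le\frac{0.96\,s}{tt'}\le\frac{0.96\,S}{\tau(\tau+1)}<\pi,$$
so $(n'-1)c=(n-1)c'$. In either case $c\equiv c'\pmod{\gcd(n,n')}$. The integers $j$ with $j\equiv c\pmod n$ and $j\equiv c'\pmod{n'}$ therefore form a progression with difference $s/\gcd(t,t')$. The corresponding $x_j$ are $\pi/\gcd(t,t')$ apart. If $\gcd(t,t')\ge5$, one of them is within $\pi/10$ of $\pi/2$. Then two factors in (3) vanish at the zero of index $j$, although that zero of $F_s$ is simple. This contradiction proves the lemma.

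\medskip
In the notation of Section 2, the main theorem reads as follows.

\st{Theorem D} \textit{If (3) has a transcendental solution, then $s\le1000$ and $m\le17$.}

\pf Suppose not. If $s>1000$, let $\tau$ be the largest integer with $3\tau(\tau-1)+6<s$. If $s\le1000$ and $m\ge18$, let $\tau=18$. In both cases $\tau\ge18$ and $36\le s\le3\tau(\tau+1)+6$. Call a part \textit{large} if it is at least $\tau$. By Lemma 10 the large parts are distinct divisors of $s$, and any two of them have greatest common divisor at most $4$.

There are at most three large parts. To see this, suppose there are four, of which $e$ are even and $e'$ are multiples of $3$. At most one is divisible by $8$, at most one by $9$, and at most one by any given prime greater than $3$. At most one is divisible by $6$, so $e+e'\le5$. Their product is therefore at most
$$4^{\max(e-1,0)}\,3^{\max(e'-1,0)}\le64$$
times their least common multiple. Hence $s\ge\tau^4/64>3\tau(\tau+1)+6$, which is false.

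If there are at least two large parts, denote the two largest by $t_1>t_2$. Their least common multiple divides $s$, so $t_1t_2\le4s$. When $s\le1000$ and $m\ge18$, every part is large. Then $s\le3t_1$ and so $t_2\le12$, a contradiction.

Now let $s>1000$. Let $A$ be the sum of the distinct parts less than $\tau$, and let $L$ be the sum of the large parts. By the choice of $\tau$,
$$2A+2\le\tau(\tau-1)+2<s/3.$$
Theorem A(i) gives $s\le2A+2L+2$, so $L>s/3$. In particular there is a large part. If there is only one, it exceeds $m$ because $d>1$, and Theorem A(ii) gives $L\le2A+2<s/3$. If there are two or three, then $18\le t_2\le2\sqrt s$, and by convexity in $t_2$,
$$L\le\frac{4s}{t_2}+2t_2\le\max\Big(\frac{2s}9+36,\ 6\sqrt s\Big)<\frac s3.$$
Both cases contradict $L>s/3$.

\end{document}
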